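# Linear orbits of line configurations, without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi and Faber computed the adjusted predegree polynomial of every plane curve supported on a union of lines. This polynomial governs the degree of the closure of the $\mathrm{PGL}(3)$-orbit of the curve. We give a short, self-contained proof of their theorem, for arbitrary incidences and multiplicities. The predegrees count the ways of assigning general points to the lines so that no line receives three points and no set of concurrent lines receives six. The proof rests on one observation about minimal dependent sets of linear equations.

## §0. Introduction

The group $\mathrm{PGL}(3)$ acts on the projective space $\mathbb P^N$ of plane curves of degree $d$, and its orbits are called *linear orbits*. For a fixed curve $C$, the action defines a rational map from the $\mathbb P^8$ of $3\times3$ matrices to $\mathbb P^N$. The *adjusted predegree polynomial* of $C$ collects the projective degrees of this map. The main theorem of Aluffi and Faber in [1] (Theorem 2.8 there) is a formula for this polynomial when $C$ is any union of lines with multiplicities. It includes their formulas for stars and fans (Theorem 2.5 there), the configurations with orbit of dimension less than 8. This paper reproves both theorems in their original form. The classification of curves with small orbit, which occupies §1 of [1], is a separate matter that we neither use nor revisit.

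The proof in [1] resolves the rational map by two rounds of blow-ups, and computes an excess intersection term for each center. We count directly the solutions lying away from the base locus. The condition that a translate of $C$ contain a given point is a product of linear conditions on the matrix, so the problem breaks up into systems of linear equations. We determine which of these systems are dependent (§1), and read off the predegrees (§2). The geometry is finished at the end of §2.2. In §2.3 we rewrite the answer in the notation of [1]. The only outside input is the basic theory of intersections with divisors, as in Chapter 2 of [6].

Several later works bear on the question. Aluffi and Faber treat arbitrary plane curves in [2], using the formula for stars as an ingredient, and Tzigantchev [12] studies planes in $\mathbb P^3$. The closest work is that of Li [8, Theorem 1.1]. He shows that the multidegrees of the closure of the image of a product of linear projections are all 0 or 1, and says which are 1. Matroid and polymatroid versions are due to Backman, Eur and Simpson [3] and to Eur and Larson [5], and a positivity criterion for multidegrees of any variety is given in [4]. Lee, Patel, Spink and Tseng [7] obtain an equivariant refinement for orbits, and point out that it explains the truncated exponentials in predegree polynomials.

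Our Proposition 2.1 can be deduced from Li's theorem, so the contribution here is the proof. Li also reduces to linear algebra, but he goes through a description of the boundary of the image and an induction on the dimensions of intersections with auxiliary subspaces. The other approaches use Chow rings of matroids or polymatroids, the behavior of all projections under hyperplane sections, or degenerations and matroid polytopes. The one-paragraph proof of Lemma 1.1 takes the place of these steps. That lemma is an instance of Rado's theorem [11], and the device of moving one general vector at a time is familiar in matroid theory (cf. [9]). Testing a system by adding one more equation, as in Claim 2.3, is the idea behind the "dragon" conditions of Postnikov [10] and of [3].

## §1. Classification of dependent incidence conditions

We work over an algebraically closed field of characteristic 0; other characteristics are discussed in §2.4. Let $V$ be a vector space of dimension 3, with $\mathbb P^2=\mathbb P(V)$. Fix finitely many distinct lines $L_i$, and use the same symbols for linear forms defining them. For $L\in V^*$ and $q\in V$, we regard $L\otimes q$ as the linear form
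$$\varphi\longmapsto L(\varphi q)$$
on $\operatorname{End}V$. This identifies $V^*\otimes V$ with the dual of $\operatorname{End}V$.

A *word* is a sequence $w=(i_1,\dots,i_j)$ of indices, and a *subword* is a subsequence. Letters are always counted with repetition. We write $|w|=j$, and let $\langle w\rangle\subset V^*$ be the span of $L_{i_1},\dots,L_{i_j}$. Letters are *concurrent* if their lines have a point in common.

Call $w$ *free* if the forms
$$L_{i_1}\otimes q_1,\ \dots,\ L_{i_j}\otimes q_j$$
are linearly independent for some $(q_1,\dots,q_j)\in V^j$. They are then independent on a dense open subset of $V^j$.

**Lemma 1.1.** *A word is free if and only if $|u|\le 3\dim\langle u\rangle$ for each of its subwords $u$. In particular, a word of length at most 9 is free unless it has four equal letters or seven concurrent letters.*

*Proof.* The forms attached to $u$ lie in $\langle u\rangle\otimes V$, so the inequalities are necessary. Conversely, a word that is not free has a minimal subword $u=(i_1,\dots,i_\ell)$ that is not free. Choose $q_1,\dots,q_\ell$ general, and let $T$ be the span of the forms $L_{i_k}\otimes q_k$. By minimality, any $\ell-1$ of these forms are a basis of $T$. Now replace one vector $q_k$ by an arbitrary $q\in V$. The $\ell$ forms are still dependent, because $u$ is not free, and the $\ell-1$ unchanged ones are still a basis of $T$. Hence $L_{i_k}\otimes q\in T$. As $k$ and $q$ are arbitrary, $T=\langle u\rangle\otimes V$. Thus $|u|-1=3\dim\langle u\rangle$, and $u$ violates the inequality. ∎

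## §2. Predegree polynomials of unions of lines

### §2.1 Predegrees

Let $C$ be the curve with equation
$$F=\prod_i L_i^{r_i},\qquad r_i\ge1,\quad \sum_i r_i=d,$$
and let $c:\mathbb P^8=\mathbb P(\operatorname{End}V)\dashrightarrow\mathbb P^N$ be the map $\varphi\mapsto F\circ\varphi$. It is regular on
$$U=\mathbb P^8\smallsetminus\bigcup_i B_i,\qquad B_i=\{\varphi: L_i\circ\varphi=0\}.$$

For $0\le j\le 8$, restrict $c$ to a general linear subspace $\mathbb P^j$. If the image has dimension $j$, let $a_j$ be the degree of its closure times the degree of $c|_{\mathbb P^j}$ onto it. Otherwise let $a_j=0$. Following [1], the *adjusted predegree polynomial* of $C$ is
$$P_C(t)=\sum_{j=0}^8 a_j\frac{t^j}{j!},$$
and the last nonzero $a_j$ is *the predegree* of $C$.

*Remark.* The predegree is the degree of the orbit closure times the degree of the closure of the stabilizer [1, §2.1]. This is the reason for studying $P_C$, but it plays no part in the proofs.

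### §2.2 Point-conditions

Call a word *admissible* if it has no three equal letters and no six concurrent letters.

**Proposition 2.1.** *For $0\le j\le8$,*
$$a_j=\sum_{(i_1,\dots,i_j)\ \mathrm{admissible}} r_{i_1}\cdots r_{i_j}.$$

The proof occupies the rest of this subsection. As in [1], the *point-condition* of a nonzero $q\in V$ is the hypersurface $W_q\subset\mathbb P^8$ with equation $F(\varphi q)=0$. The first claim is the usual way of computing projective degrees, and holds for any curve.

**Claim 2.2.** *For general $\mathbb P^j$ and general $q_1,\dots,q_j$, the set $U\cap\mathbb P^j\cap W_{q_1}\cap\dots\cap W_{q_j}$ is finite. It has $a_j$ points, counted with intersection multiplicity.*

*Proof.* Let $\Gamma\subset\mathbb P^8\times\mathbb P^N$ be the closure of the graph of $c|_U$. It contains $U$ as an open subset, with complement of dimension at most 7. Consider two families of divisors on $\Gamma$. The first, of class $H$, consists of the pull-backs of the hyperplanes of $\mathbb P^8$. The second, of class $W$, consists of the pull-backs of the hyperplanes $\{\text{curves through }q\}$ of $\mathbb P^N$. On $U$, the latter are the divisors $W_q$.

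Neither family has a base point, since no curve contains every $q$. Hence $s$ general divisors from these families lower the dimension of a given closed subset of $\Gamma$ by at least $s$. Indeed, we can choose each one to miss a point on every component of the preceding intersection, and the resulting bound is an open condition because $\Gamma$ is projective. We apply this to $\Gamma$ and to $\Gamma\smallsetminus U$.

Cutting by $8-j$ divisors of the first family shows that $H^{8-j}\cap[\Gamma]$ is represented by the closure of $\mathbb P^j\cap U$. The projection formula then gives $a_j=\int_\Gamma H^{8-j}W^j$. Cutting further by $j$ divisors of the second family leaves finitely many points, all in $U$. ∎

For a union of lines, each point-condition is a sum of hyperplanes:
$$W_q=\sum_i r_i\,\{L_i\otimes q=0\}.$$
Choosing one hyperplane from each of $W_{q_1},\dots,W_{q_j}$ amounts to choosing a word $w=(i_1,\dots,i_j)$. The chosen hyperplanes meet in the linear space
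$$\Lambda_w=\{\varphi\in\mathbb P^8:\ L_{i_1}(\varphi q_1)=\dots=L_{i_j}(\varphi q_j)=0\}.$$

**Claim 2.3.** *Let $|w|=j\le 8$, and let $q_1,\dots,q_j$ be general.*

(i) *If $w$ is admissible, then $\Lambda_w$ has codimension $j$ and meets $U$.*

(ii) *If $w$ is not admissible, then $\Lambda_w$ does not meet $U$.*

*Proof.* (i) Append any letter $i$ to $w$. The new word has length at most 9, no four equal letters, and no seven concurrent letters. By Lemma 1.1 it is free. So the $j$ equations of $\Lambda_w$ are independent, and some form $L_i\otimes q$ lies outside their span. The latter means that $\Lambda_w\not\subset B_i$. This holds for every $i$, and $\Lambda_w$ is irreducible, so $\Lambda_w$ meets $U$.

(ii) Let $u$ be a subword consisting of three equal letters if there is one, and of six concurrent letters otherwise. Then $|u|=3\dim\langle u\rangle$, and $u$ is free by Lemma 1.1. Its forms therefore span $\langle u\rangle\otimes V$, so $\Lambda_w\subset B_i$ for each letter $i$ of $u$. ∎

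By Claim 2.3, a general $\mathbb P^j$ meets $\Lambda_w\cap U$ transversally in one point if $w$ is admissible, and misses it otherwise. Intersection multiplicities on the nonsingular variety $U$ are additive in each divisor. So each admissible word contributes $r_{i_1}\cdots r_{i_j}$ to the count in Claim 2.2, and the other words contribute nothing. This proves Proposition 2.1. ∎

### §2.3 Explicit formulas

Write $\{\ \}_k$ for truncation after the term in $t^k$, and put
$$E(x)=1+x+\frac{x^2}{2}.$$
There are $j!/\prod\nu_i!$ words of length $j=\sum\nu_i$ in which each letter $i$ occurs $\nu_i$ times. Proposition 2.1 therefore says that
$$P_C(t)=\sum_\nu\ \prod_i\frac{(r_it)^{\nu_i}}{\nu_i!},\tag{1}$$
where $\nu$ runs over the vectors of nonnegative integers satisfying
$$\nu_i\le2\ \text{ for every } i,\qquad \sum_{L_i\ni p}\nu_i\le5\ \text{ for every point } p,\qquad \sum_i\nu_i\le 8 .$$
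At a point lying on at most two lines, the middle condition follows from the first.

We begin with the small orbits. A *star* is a set of lines through one point, its center. A *fan* is a star together with one line missing the center.

**Theorem 2.4** ([1, Theorem 2.5]). *Consider a star with multiplicities $r_i$, and let $e_k$ be the elementary symmetric functions of the $r_i$.*

(i) *The star has adjusted predegree polynomial $\{\prod_iE(r_it)\}_5$. If it has at least three lines, its predegree is $30(e_2e_3-e_1e_4-e_5)$.*

(ii) *The fan obtained by adding a line of multiplicity $r$ has adjusted predegree polynomial $E(rt)\{\prod_iE(r_it)\}_5$. If the star has at least three lines, the predegree of the fan is $630\,r^2(e_2e_3-e_1e_4-e_5)$.*

*Proof.* In both cases only the center imposes a condition in (1), and the bound by 8 is automatic. This gives the two polynomials. With at least three lines in the star, their degrees are 5 and 7.

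Factor $E(x)=(1+\omega x)(1+\bar\omega x)$, with $\omega=(1+\sqrt{-1})/2$. The coefficient of $t^5$ in $\prod_iE(r_it)$ is then
$$\sum_{a+b=5}\omega^a\bar\omega^b\,e_ae_b=\tfrac14(e_2e_3-e_1e_4-e_5).$$
Multiplying by $5!$ and by $7!\,r^2/2$ gives the two predegrees. ∎

For example, take a star of $d\ge3$ simple lines. An admissible word of length 5 has zero, one or two letters that occur twice, so the predegree is
$$d(d-1)(d-2)\big[(d-3)(d-4)+10(d-3)+15\big]=d(d-1)(d-2)(d^2+3d-3).$$
In [1] this number is checked by elementary counting for $d=3$. The same count is thus valid for $d\ge4$, although the star then has moduli.

Now let $C$ be arbitrary. For a point $p$ at which $L_i$ meets another line of $C$, set
$$\rho_{\alpha,i,p}=\Big(\sum_{L_k\ni p,\ k\ne i}r_k\Big)^{\alpha}-\sum_{L_k\ni p,\ k\ne i}r_k^{\alpha}.$$
The formula of Aluffi and Faber involves the expressions
$$\begin{aligned}
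S_6&=-\rho_5r-5\rho_4r^2+10\rho_3r^3+5\rho_2r^4,\\
S_7&=6\rho_6r+29\rho_5r^2-50\rho_4r^3-20\rho_3r^4-\rho_2r^5,\\
S_8&=-21\rho_7r-99\rho_6r^2+155\rho_5r^3+55\rho_4r^4+\rho_3r^5-\rho_2r^6.
\end{aligned}$$
Let $S_{n,i}$ be the value of $S_n$ at $r=r_i$ and $\rho_\alpha=\sum_{p\in L_i}\rho_{\alpha,i,p}$.

**Theorem 2.5** ([1, Theorem 2.8]). *For every configuration of lines $L_i$ with multiplicities $r_i$,*
$$P_C(t)=\left\{\prod_iE(r_it)+\sum_iE\big((d-r_i)t\big)\Big(\frac{S_{6,i}\,t^6}{6!}+\frac{S_{7,i}\,t^7}{7!}+\frac{S_{8,i}\,t^8}{8!}\Big)\right\}_8 .$$

*Proof.* We compute modulo $t^9$. Without the conditions at the points, the sum (1) would be $\prod_iE(r_it)$. A vector $\nu$ satisfying the other conditions fails at no more than one point. Indeed, two points share at most one line, so two failures would force $\sum\nu_i\ge6+6-2>8$. Hence
$$P_C(t)\equiv\prod_iE(r_it)-\sum_p\big(G_p-\{G_p\}_5\big)\prod_{L_i\not\ni p}E(r_it),\qquad G_p=\prod_{L_i\ni p}E(r_it),\tag{2}$$
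where $p$ runs over the intersection points of the configuration.

This is already a closed formula. To reach the stated one, we distribute the term of each point among the lines through it. Let $m_p=\sum_{L_i\ni p}r_i$, and let $\sigma_{i,p}$ be the value of $\sum_{n=6}^8S_nt^n/n!$ at $r=r_i$ and $\rho_\alpha=\rho_{\alpha,i,p}$.

**Lemma 2.6.** *Modulo $t^9$,*
$$e^{-m_pt}\big(G_p-\{G_p\}_5\big)\equiv-\sum_{L_i\ni p}e^{-r_it}\,\sigma_{i,p}.$$

Grant this for the moment. Since $E(x)\equiv e^x \pmod{x^3}$, the two are interchangeable in any product that has another factor divisible by $t^6$. So the correction term in (2) is
$$-\sum_pe^{(d-m_p)t}\big(G_p-\{G_p\}_5\big)\equiv\sum_p\sum_{L_i\ni p}e^{(d-r_i)t}\sigma_{i,p}\equiv\sum_iE\big((d-r_i)t\big)\sum_{p\in L_i}\sigma_{i,p}.$$
The $S_n$ are linear in the $\rho_\alpha$, so $\sum_{p\in L_i}\sigma_{i,p}=\sum_{n=6}^8S_{n,i}t^n/n!$. The theorem follows. ∎

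*Proof of Lemma 2.6.* Both sides are divisible by $t^6$, so there are three coefficients to compare. We drop $p$ from the notation, and express them in terms of $m$ and the power sums $s_k=\sum_{L_i\ni p}r_i^k$.

For the left side, start from
$$\log E(x)=x-\frac{x^3}6+\frac{x^4}8-\frac{x^5}{20}+\frac{x^7}{56}-\frac{x^8}{64}+\cdots.$$
Summing over the lines and exponentiating gives
$$\begin{aligned}
G\equiv e^{mt}\Big(1&-s_3\frac{t^3}{3!}+3s_4\frac{t^4}{4!}-6s_5\frac{t^5}{5!}+10s_3^2\frac{t^6}{6!}\\
&+(90s_7-105s_3s_4)\frac{t^7}{7!}+21(16s_3s_5+15s_4^2-30s_8)\frac{t^8}{8!}\Big).
\end{aligned}$$
The linear operation $f\mapsto e^{-mt}(f-\{f\}_5)$ sends $e^{mt}t^k/k!$ to $t^k/k!$ if $k\ge6$. If $k\le5$, it sends it to
$$\sum_{n\ge6}\binom nk\sum_{l=0}^{n-6}(-1)^l\binom{n-k}{l}\,m^{n-k}\frac{t^n}{n!}
=\sum_{n\ge6}(-1)^n\binom nk\binom{n-k-1}{n-6}m^{n-k}\frac{t^n}{n!}.$$
So the coefficients $T_n$ of $t^n/n!$ on the left side are
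$$\begin{aligned}
T_6&=m^6-20m^3s_3+45m^2s_4-36ms_5+10s_3^2,\\
T_7&=-6m^7+105m^4s_3-210m^3s_4+126m^2s_5+90s_7-105s_3s_4,\\
T_8/21&=m^8-16m^5s_3+30m^4s_4-16m^3s_5+16s_3s_5+15s_4^2-30s_8 .
\end{aligned}$$

For the right side, fix a line through $p$, of multiplicity $r$. The coefficients of $t^n/n!$ in $e^{-rt}\sigma$ are
$$A_6=S_6,\qquad A_7=S_7-7rS_6,\qquad A_8=S_8-8rS_7+28r^2S_6.$$
Substituting $\rho_\alpha=(m-r)^\alpha+r^\alpha-s_\alpha$, we find
$$\begin{aligned}
A_6&=-\rho_5r-5\rho_4r^2+10\rho_3r^3+5\rho_2r^4\\
&=-m^5r+20m^3r^3-45m^2r^4+35mr^5\\
&\qquad+s_5r+5s_4r^2-10s_3r^3-5s_2r^4,\\[4pt]
A_7&=6\rho_6r+36\rho_5r^2-15\rho_4r^3-90\rho_3r^4-36\rho_2r^5\\
&=6m^6r-105m^4r^3+210m^3r^4-126m^2r^5+6mr^6-90r^7\\
&\qquad-6s_6r-36s_5r^2+15s_4r^3+90s_3r^4+36s_2r^5,\\[4pt]
A_8/21&=-\rho_7r-7\rho_6r^2-5\rho_5r^3+15\rho_4r^4+21\rho_3r^5+7\rho_2r^6\\
&=-m^7r+16m^5r^3-30m^4r^4+16m^3r^5-mr^7+30r^8\\
&\qquad+s_7r+7s_6r^2+5s_5r^3-15s_4r^4-21s_3r^5-7s_2r^6 .
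\end{aligned}$$
Summing over the lines through $p$ replaces each $r^k$ in the expanded expressions by $s_k$, with $s_1=m$. The three sums are $-T_6$, $-T_7$ and $-T_8/21$, as required. ∎

For example, take the six simple lines joining four general points. There are $491400$ words of length 8 on six letters with no three equal letters. Each of the four triple points excludes $\binom82\cdot3^2\cdot90=22680$ of them, so the predegree is $400680$.

The multiplicativity discovered in [1] can also be read off from (1).

**Corollary 2.7** ([1, Corollary 2.11]). *Let $C'$ and $C''$ be configurations with no common line, such that each point of $C'\cap C''$ lies on just one line of each. Then*
$$P_{C'\cup C''}(t)=\{P_{C'}(t)\,P_{C''}(t)\}_8 .$$

*Proof.* The points of $C'\cap C''$ lie on two lines, so they impose no condition in (1). The condition at any other point involves only one of the two configurations. So the vectors $\nu$ allowed for $C'\cup C''$ are the pairs of vectors allowed for $C'$ and for $C''$ whose entries add up to at most 8. ∎

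### §2.4 Concluding remarks

The argument works for hyperplanes in $\mathbb P^n$, $n\ge1$. Lemma 1.1 holds with $n+1$ in place of 3 in the inequality, by the same proof. Call a word admissible if $|u|<(n+1)\dim\langle u\rangle$ for every nonempty subword $u$. Appending a letter to an admissible word gives a free word, which proves Claim 2.3(i). A minimal inadmissible subword $u$ is free and has $|u|=(n+1)\dim\langle u\rangle$, which proves Claim 2.3(ii). So Proposition 2.1 holds for every arrangement and every $j<(n+1)^2$, in agreement with [7] and [8].

For hyperplanes in general position, a word of such a length is admissible exactly when no letter occurs more than $n$ times. The adjusted predegree polynomial is then the truncation of
$$\prod_i\sum_{k=0}^n\frac{(r_it)^k}{k!},$$
as stated in [1, §2.4].

Finally, no step above uses generic smoothness, since the only transversality needed is between linear subspaces. The results therefore hold over an algebraically closed field of any characteristic, provided the degree of $c|_{\mathbb P^j}$ in the definition of $a_j$ is taken to be the degree of the extension of function fields.
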